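\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\ZF}{\mathrm{ZF}^{-}}
\newcommand{\COMP}{\mathrm{COMP}^{\mathrm{ITRM}}_{\alpha}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{The Halting Times of Resetting $\alpha$-Register Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the computational strength of Koepke's resetting $\alpha$-register machines for every exponentially closed $\alpha>\omega$. Carl settled the case $L_\alpha\models\ZF$ and reduced the other case to finding the supremum $\beta(\alpha)$ of the halting times. We show that $\beta(\alpha)$ is the least ordinal closed under a reflection principle of Mahlo type. If $\alpha$ is countable in $L_{\alpha+\omega}$, then $\beta(\alpha)$ is the supremum of the first $\omega$ recursively $\alpha$-Mahlo ordinals above $\alpha$. For $\alpha=\aleph_\omega^L$ it is the next limit of admissible ordinals, and for $\alpha=\aleph_{\omega_1}^L$ it lies below the next admissible ordinal. We also show that the halting problem for a fixed number of registers is always solvable.
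\end{abstract}

\section{Introduction}

The Infinite Time Register Machines (ITRMs) of Koepke and Miller \cite{KM} run ordinary register programs in ordinal time. Koepke \cite{K1} showed that they compute exactly the reals in $L_{\omega_\omega^{\mathrm{CK}}}$. He also proposed $\alpha$-ITRMs, whose registers hold ordinals below a given $\alpha$.

Here is the model. A program is a finite list of commands which clear, increment or copy a register, or jump depending on equalities between registers. A configuration of a program with $k$ registers is a tuple $(c_0,\dots,c_k)\in\omega\times\alpha^k$, where $c_0$ is the active line. Tuples are always compared componentwise, and the same goes for their minima and limits. A computation $c$ may start in any configuration $c(0)$, so parameters are allowed. At a limit time $\lambda$, put $c^*(\lambda)=\liminf_{t<\lambda}c(t)$. The configuration $c(\lambda)$ arises from $c^*(\lambda)$ by replacing each entry $\alpha$ with $0$, and the registers concerned are said to \emph{overflow}. A pair $t<t'$ is a \emph{strong loop} if $c(t)=c(t')$ and all configurations in between are $\geq c(t)$. In that case the computation never halts, and every later configuration already occurs in $[t,t')$.

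We write $\COMP$ for the set of computable subsets of $\alpha$ and $\beta(\alpha)$ for the supremum of the halting times. Moreover, $\alpha^+$ is the next admissible ordinal and $\alpha^{+\omega}$ the next limit of admissible ordinals. Our starting point is the following.

\begin{thm}[Carl \cite{C1}, Sections 2 and 3]\label{carl}
Let $\alpha>\omega$ be exponentially closed. Then $L_\alpha\models\ZF$ if and only if $\COMP=L_{\alpha+1}\cap\mathfrak P(\alpha)$, and in this case $\beta(\alpha)=\alpha^\omega$. If $L_\alpha\not\models\ZF$, the following hold.
\begin{enumerate}
\item Some cofinal map from a smaller ordinal into $\alpha$ lies in $L_{\alpha+1}$ and is computable.
\item An ordinal $\geq\alpha$ has a computable code (a subset of $\alpha$) if and only if it is below $\beta(\alpha)$. Moreover, $\COMP=L_{\beta(\alpha)}\cap\mathfrak P(\alpha)$.
\item Every non-halting computation has a strong loop below $\beta(\alpha)$.
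\item $\beta(\alpha)$ is not admissible.
\end{enumerate}
\end{thm}

This leaves open the value of $\beta(\alpha)$ when $L_\alpha\not\models\ZF$. In \cite{C1} it is bounded by the next $\Pi_3$-reflecting ordinal, and it is asked whether it equals $\alpha^{+\omega}$. Carl \cite{C2} later gave a negative answer by proving lower bounds such as $\beta(\varepsilon_0)\geq\omega^{\mathrm{CK}}_{\varepsilon_0\cdot\omega}$. He notes there that $\beta(\alpha)$ is not known for any such $\alpha>\omega$ and that there is no good conjecture. Both papers also leave open whether the halting problem for a fixed number of registers is solvable for these $\alpha$.

Our main result, Theorem \ref{main}, determines $\beta(\alpha)$ for all of them. Its statement needs some definitions, so we first give consequences in classical terms. Call $\lambda$ (recursively) \emph{$\eta$-Mahlo} if it is admissible and, for each $\eta'<\eta$, every unbounded $\Sigma_1(L_\lambda)$ subset of $\lambda$ has an $\eta'$-Mahlo limit point below $\lambda$; cf.\ \cite{RA}. Let $\mu(\alpha)$ be the supremum of the first $\omega$ many $\alpha$-Mahlo ordinals above $\alpha$.

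\begin{thm}\label{intro}
Let $\alpha>\omega$ be exponentially closed with $L_\alpha\not\models\ZF$.
\begin{enumerate}
\item $\beta(\alpha)\leq\mu(\alpha)$, with equality if $\alpha$ is countable in $L_{\alpha+\omega}$.
\item Let $\alpha$ be a cardinal of $L$. Then $\beta(\alpha)=\alpha^{+\omega}$ if $\mathrm{cf}^L(\alpha)=\omega$, and $\beta(\alpha)<\alpha^+$ otherwise.
\item For each $k$, the halting problem for $\alpha$-ITRMs with $k$ registers is $\alpha$-ITRM-decidable.
\end{enumerate}
\end{thm}

Thus the $\varepsilon_0$-ITRM-computable reals are exactly those in $L_{\mu(\varepsilon_0)}$, a level far above the first recursively Mahlo ordinal.

Several ingredients come from earlier work. The counting of overflows is Koepke's \cite{K1}. The recursive evaluation of truth in $L$ follows Koepke and Siders \cite{KS}, and searching through $\alpha$ along a cofinal map is taken from \cite{C,C1}. The hull argument in Lemma \ref{naming} is modelled on Jensen's methods \cite{J}. Reflection relative to a restricted set of parameters, and the special role of cofinality $\omega$, are familiar from $E$-recursion \cite{S}; see also \cite{AS}.

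\section{$\alpha$-ITRMs and Reflection}

From now on, $\alpha>\omega$ is exponentially closed and $L_\alpha\not\models\ZF$. A \emph{stage} is an $\varepsilon$-number above $\alpha$, and $\xi^\dagger$ is the least stage above $\xi$. If $\lambda$ is a stage, the pieces $c\restriction t$ ($t<\lambda$) of a computation lie in $L_\lambda$ and are $\Sigma_1$-definable there from $\alpha$, $c(0)$ and $t$. We write $\langle\dots\rangle$ for the G\"odel coding of finite sequences of ordinals. A code is at least as large as its entries, and $\varepsilon$-numbers and infinite cardinals are closed under the coding. For $H\prec_{\Sigma_1}L_\lambda$, a set is $\Sigma_1(H)$ if it is $\Sigma_1$ over $L_\lambda$ with parameters in $H$.

\begin{defini}\label{type}
Let $\beta$ be a limit of stages. Let $\kappa$ and $\theta$ be the cardinality and the cofinality of $\alpha$ in $L_\beta$. The words `regular' and `singular' also refer to $L_\beta$, and $\omega$ counts as regular. Put $\alpha^*=\alpha$ if $\kappa<\alpha$, and $\alpha^*=1$ if $\kappa=\alpha$.
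\begin{itemize}
\item If $\kappa$ is regular or $\theta=\omega$, then $\beta$ is of the \emph{first kind}, and the \emph{levels} are the $\eta$ with $1\leq\eta\leq\alpha^*$.
\item Otherwise, $\beta$ is of the \emph{second kind}, and the levels are the $\eta$ with $1\leq\eta<\alpha^*\cdot\omega$.
\end{itemize}
If $\kappa$ is singular, put $\Lambda_\eta=\omega$ for all levels $\eta$. If $\kappa$ is regular, put $\Lambda_\eta=\kappa$ for $\eta<\alpha$, and $\Lambda_\alpha=\theta$.

A stage $s<\beta$ is \emph{large} if $L_s$ contains a bijection $\alpha\to\kappa$, a cofinal map $\theta\to\alpha$ and, if $\kappa$ is singular, a witness to this.
\end{defini}

We have $\theta\leq\kappa$, and $\theta<\alpha$ by Theorem \ref{carl}(1). In particular, if $\kappa$ is regular, then $\kappa<\alpha$. For large $s$, the ordinals $\kappa$ and $\theta$ are definable from $\alpha$ in $L_s$.

\begin{defini}\label{reflecting}
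Fix $\beta$ as above. By recursion on the level $\eta$, call $(\lambda,H)$ \emph{$\eta$-reflecting} if $\lambda$ is a stage, $H\prec_{\Sigma_1}L_\lambda$, $H\cap\lambda$ is unbounded in $\lambda$, $\Lambda_\eta\cup\{\alpha\}\subseteq H$, and every unbounded $\Sigma_1(H)$ set $U\subseteq\lambda$ satisfies:
\begin{itemize}
\item[(R1)] $\otp(U)>\kappa$.
\item[(R2)] For all $q,\eta'\in H$ with $1\leq\eta'<\eta$, there is an $\eta'$-reflecting pair $(\tau,K)$ such that $q\in K$ and $\tau<\lambda$ is a limit point of $U$.
\end{itemize}
We call $\beta$ \emph{closed} if, for every level $\eta$ and every large $s<\beta$, there is $s'<\beta$ such that for each $p<\alpha$ some $\eta$-reflecting pair $(\lambda,H)$ has $s,p\in H$ and $\lambda<s'$.
\end{defini}

Condition (R1) is a form of admissibility and (R2) a form of Mahloness, both restricted to parameters from $H$. Neither mentions machines. The main theorem is the following.

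\begin{thm}\label{main}
$\beta(\alpha)$ is the least closed ordinal. Hence $\COMP=L_\beta\cap\mathfrak P(\alpha)$, where $\beta$ is the least closed ordinal. Moreover, for each $k$, the halting times of programs with $k$ registers are bounded below $\beta(\alpha)$.
\end{thm}

In the rest of this section we prove the upper bound. For a computation $c$, let $m(t,t')$ be the minimum of the configurations at times in $[t,t')$. Thus $c^*(\lambda)=\sup_{t<\lambda}m(t,\lambda)$. The next lemma is essentially in \cite{CFKMNW,C1}.

\begin{lemma}\label{repeat}
Suppose that $c$ halts at time $T$.
\begin{enumerate}
\item If some configuration occurs unboundedly often below a limit $\lambda\leq T$, then $c(\lambda)=c^*(\lambda)=m(t,\lambda)$ for all sufficiently large $t<\lambda$, and $c(\lambda)$ does not occur unboundedly often below $\lambda$.
\item No configuration occurs $\omega^\omega$ many times before $T$.
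\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a$ occur unboundedly often. The order type of $[t,\lambda)$ is eventually constant. So for all late occurrences $t$ of $a$, the runs on $[t,\lambda)$ are copies of each other and $m(t,\lambda)$ has one value. This value is $c^*(\lambda)=c(\lambda)$. If it were $a$, then $(t,\lambda)$ would be a strong loop.

(2) Let $(t_\iota:\iota<\omega^\omega)$ list the first occurrences of some configuration, and put $T_n=\sup_{\iota<\omega^n}t_\iota$ for $n\geq1$. For $\iota<\omega^n$, the run on $[t_\iota,T_n)$ is a copy of that on $[t_0,T_n)$. Hence $c(T_n)=m(t_0,T_n)$. These tuples decrease weakly, so two consecutive ones agree, and then $(T_n,T_{n+1})$ is a strong loop.
\end{proof}

Let $\lambda$ be a stage and let $H\prec_{\Sigma_1}L_\lambda$ be unbounded in $\lambda$, with $\alpha,c(0)\in H$. Define the tuple $v=v(\lambda,H)$ by letting $v_i$ be the least ordinal in $H$ that is $\geq c^*_i(\lambda)$. Then $v\in H$.

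\begin{lemma}\label{virtual}
For each $i$, one of the following holds:
\begin{itemize}
\item[(a)] $c_i^*(\lambda)=v_i$, and $c_i(t)\geq v_i$ for all sufficiently large $t<\lambda$.
\item[(b)] $v_i$ is a limit ordinal, $c_i^*(\lambda)=\sup(H\cap v_i)$, and for each $\rho\in H\cap v_i$ we have $c_i(t)>\rho$ for all sufficiently large $t<\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t\in H\cap\lambda$ we have $m(t,\lambda)=m(t,t')$ for some $t'\in H$, so $m(t,\lambda)\in H$. The ordinal $c^*_i(\lambda)$ is the supremum of these $m_i(t,\lambda)$. If the supremum is attained, we get (a). Otherwise, we get (b).
\end{proof}

We measure tuples as follows. If $\kappa<\alpha$, let $o(\rho)$ be the last exponent in the Cantor normal form of $\rho\leq\alpha$, with $o(0)=0$. If $\kappa=\alpha$, let $o(\alpha)=1$ and $o(\rho)=0$ for $\rho<\alpha$. In both cases $o(\alpha)=\alpha^*$, and $o(\rho)<\alpha^*$ for $\rho<\alpha$. Let $o(v)$ be the natural sum of the $o(v_i)$. For a limit $\rho$, let $\rho^-$ result from deleting the last summand $\omega^e$ of its normal form. If $\kappa<\alpha$ and $\rho^-<\rho'<\rho$, then $o(\rho')<o(\rho)$.

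\begin{prop}\label{rank}
Let $\beta$ be a limit of stages and $s<\beta$ large. Let $(\lambda,H)$ be $\eta$-reflecting with $\lambda<\beta$ and $s\in H$. If $c$ halts at a time $\geq\lambda$ and $c(0)\in H$, then $o(v(\lambda,H))\geq\eta$.
\end{prop}
\begin{proof}
We use induction on $\eta$. Put $v=v(\lambda,H)$ and suppose that $\eta':=o(v)<\eta$. Note that $\eta'\in H$.

Choose $t_0\in H$ such that, throughout $[t_0,\lambda)$, we have $c_i\geq v_i$ in case (a) of Lemma \ref{virtual} and $c_i>v_i^-$ in case (b). Let $t_{\iota+1}>t_\iota$ be least with $m(t_\iota,t_{\iota+1})\leq v$, and take suprema at limits. The $t_\iota$ below $\lambda$ form an unbounded $\Sigma_1(H)$ set $U$. Every limit point $\tau<\lambda$ of $U$ satisfies
\begin{equation}\label{squeeze}
c_i^*(\tau)=v_i\ \text{ in case (a)},\qquad v_i^-<c_i^*(\tau)\leq v_i\ \text{ in case (b)}.
\end{equation}

We define sets $X_i$. If $\kappa=\alpha$ and $v_i<\alpha$, let $X_i=v_i+1$. In all other cases let $X_i=\{v_i\}\cup C_i$, where $C_i$ is empty unless $\kappa$ is singular and $v_i$ is a limit. In that event, $C_i$ is the $<_L$-least club in $v_i$ of order type $<\kappa$. Such a club exists in $L_s$, since $v_i$ has size at most $\kappa$ there and $\kappa$ is singular there.

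\medskip\noindent\textbf{Claim}: $c^*(\tau)\in\prod_iX_i$ for unboundedly many limits $\tau<\lambda$.
\medskip

First let $\eta'=0$. By (R1), applied to final segments of $U$, the limit points of $U$ are unbounded in $\lambda$. If $\kappa<\alpha$, no $v_i$ is a limit, so only case (a) occurs. If $\kappa=\alpha$, all $v_i$ are below $\alpha$. Either way, (\ref{squeeze}) gives the claim.

Now let $\eta'\geq1$ and $\xi\in H\cap\lambda$. By (R2), there is an $\eta'$-reflecting pair $(\tau,K)$ such that $\tau$ is a limit point of $U$ and $\xi,s,c(0),v\in K$. Put $v'=v(\tau,K)$. Then $c^*(\tau)\leq v'\leq v$, so (\ref{squeeze}) gives $o(v'_i)\leq o(v_i)$ for all $i$. By induction, $o(v')\geq\eta'=o(v)$. Therefore $o(v_i')=o(v_i)$ for all $i$. It follows that $v'_i=v_i$, except possibly when $\kappa=\alpha$ and $v_i<\alpha$, and then $c_i^*(\tau)\in X_i$ anyway.

If $\kappa$ is regular, then $\eta'<\alpha$, so $\kappa\subseteq K$. As $s\in K$, we get $\alpha\subseteq K$ and hence $c^*(\tau)=v'=v$. If $\kappa$ is singular and $v_i'=v_i$, then $c_i^*(\tau)$ is $v_i$ or $\sup(K\cap v_i)$ by Lemma \ref{virtual}. This supremum lies in $X_i$ because $C_i\in K$. As $\tau>\xi$, the claim follows.

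\medskip
Suppose that $\kappa$ is regular. Since $o(v)<\alpha$, no $v_i$ equals $\alpha$. So the configuration $v$ occurs unboundedly often below $\lambda$. By Lemma \ref{repeat}(1), $c^*(\lambda)=m(t,\lambda)\in H$ for large $t\in H$. Hence $v=c(\lambda)$, contradicting the same lemma.

Suppose that $\kappa$ is singular. The set $Y=\prod_i(X_i\cup\{0\})$ lies in $H$ and has size $<\kappa$ in $L_s$. The set $W=\{t<\lambda:c(t)\in Y\}$ is unbounded and $\Sigma_1(H)$, so $\otp(W)>\kappa$. Send each of its first $\kappa$ elements $t$ to the pair consisting of $c(t)$ and the order type of the earlier occurrences of $c(t)$. By Lemma \ref{repeat}(2), this yields an injection of $\kappa$ into $Y\times\omega^\omega$ in $L_\lambda$. But $\kappa$ is an uncountable cardinal of $L_\beta$, a contradiction.
\end{proof}

\begin{lemma}[cf.\ \cite{K1}]\label{count}
Suppose that for every $s<\beta$ there is $s'\in(s,\beta)$ such that each computation halting at a time $\geq s'$ has an overflow at some stage in $(s,s')$. Then, for each $k$, the halting times of programs with $k$ registers are bounded below $\beta$.
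\end{lemma}
\begin{proof}
Put $s_0=0$ and $s_{n+1}=(s_n)'$. We show that, in any computation halting at a time $\geq s_n$, at least $n$ different registers overflow before $s_n$. Then $s_{k+1}$ is the desired bound.

Suppose that $c$ halts at a time $\geq s_{n+1}$. Some register $R$ overflows at a stage $\lambda\in(s_n,s_{n+1})$. So $R$ is nonzero on an interval $[t,\lambda)$ and does not overflow there. As $t+s_n<\lambda$, the inductive hypothesis applies to the computation starting in $c(t)$. It yields $n$ registers that overflow in $[t,\lambda)$, and none of them is $R$.
\end{proof}

\begin{thm}\label{upper}
If $\beta$ is closed, then for each $k$ the halting times of programs with $k$ registers are bounded below $\beta$. In particular, $\beta(\alpha)\leq\beta$.
\end{thm}
\begin{proof}
Let $s$ be large. Suppose first that $\beta$ is of the first kind, and take $s'$ as in Definition \ref{reflecting} for $\eta=\alpha^*$. If $c$ halts at a time $\geq s'$, choose an $\alpha^*$-reflecting $(\lambda,H)$ with $s,\langle c(0)\rangle\in H$ and $\lambda<s'$. By Proposition \ref{rank}, $o(v(\lambda,H))\geq\alpha^*$, so some $v_i$ equals $\alpha$. Since $\theta=\Lambda_{\alpha^*}\subseteq H$ and $s\in H$, the set $H\cap\alpha$ is unbounded in $\alpha$. Hence $c_i^*(\lambda)=\alpha$, and Lemma \ref{count} applies.

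If $\beta$ is of the second kind, take $s'$ for $\eta=\alpha^*\cdot k+1$. With $k$ registers we always have $o(v)\leq\alpha^*\cdot k$. By Proposition \ref{rank}, no such computation halts at a time $\geq s'$.
\end{proof}

\section{The Lower Bound}

We now show that $\beta(\alpha)$ is closed. The plan is to give the stages distinct names that obey the liminf rule. A machine can run through such names, because it can recover the past from the current name by recursion. We then construct names that last until a reflecting pair is reached.

\subsection{Recursive procedures}

A \emph{procedure} is a program that may also use commands $x:=F(y_1,\dots,y_l)$. Here $F$ is a total computable function or belongs to a fixed finite list of procedures. Each call has its own registers and its own \emph{local run}, in which such a command counts as one step and the liminf rule is used at limits. We define inductively that a call \emph{converges} if all calls made in its local run converge and the local run halts without any overflow.

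\begin{lemma}\label{recursion}
For every procedure there is an $\alpha$-ITRM-program that computes the value of each of its convergent calls.
\end{lemma}
\begin{proof}
Give the procedures disjoint sets of line numbers and the same number $k$ of registers. A state of the recursion consists of a finite stack $\sigma$ of suspended configurations and an active configuration $x=(x_0,\dots,x_k)$. Code stacks by ordinals below $\alpha$ via
\[
\code{\emptyset}=0,\qquad
\code{\sigma^\frown x}=\langle\code\sigma,\code\sigma+x_0,\dots,\code\sigma+x_k\rangle+1 .
\]
We store the state in registers $A=\code\sigma$ and $C_i=\code\sigma+x_i$ for $i\leq k$. Coding and decoding use only addition, subtraction and pairing, which are computable (see \cite{C}).

Each pass of the main loop decodes the state and executes one command, pushing at a call and popping at a return. It prepares the new values in scratch registers, copies them to $A,C_0,\dots,C_k$, and clears the scratch registers. The head of the loop has the least line number. So at a limit of passes a new pass begins, and $A,C_i$ obey the liminf rule with respect to their values at the beginnings of the earlier passes.

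Suppose that a convergent call begins with stack $\sigma$. We show, by induction on convergent calls, that the simulation follows its local run to the end and meanwhile keeps $A$ and all $C_i$ at least $\code\sigma$. Successor steps are clear from the inductive hypothesis. Consider a limit $\delta$ of the local run $(x(t))_t$. At local time $t$ we have $A=\code\sigma$ and $C_i=\code\sigma+x_i(t)$. During a subcall made at that time, all these registers are at least $\code{\sigma^\frown x(t)}$, which exceeds $\code\sigma+x_i(t)$ for each $i$. Subcalls therefore do not affect the inferior limits. These are $\code\sigma$ and $\code\sigma+x_i(\delta)<\alpha$, as required.
\end{proof}

A procedure can search through all of $\alpha$ without overflowing. Take a computable cofinal $f:\theta_0\to\alpha$ with $\theta_0<\alpha$. Use an outer loop over $i<\theta_0$ and an inner loop over $\rho\leq f(i)$, and clear the auxiliary registers after each pass.

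From a computable well-ordering of type $\xi$, the usual notation system gives one of type $\varepsilon_\xi$. By Theorem \ref{carl}(2), $\beta(\alpha)$ is thus closed under $\xi\mapsto\varepsilon_\xi$. In particular, it is a limit of stages.

\begin{defini}
Let $D$ be a set of ordinals that is closed below its supremum. A \emph{naming} of $D$ is an injective map $n$ from $D$ to tuples of ordinals of a fixed length such that $n(\min D)=\vec0$ and $n(\lambda)=\liminf_{\xi\in D\cap\lambda}n(\xi)$ for all limit points $\lambda\in D$ of $D$.
\end{defini}

\begin{lemma}\label{next}
Let $s<\beta(\alpha)$ be a stage, $\vec a$ a finite sequence of ordinals $\leq s$, and $\varphi$ a formula. There is a computable partial function $\Next$ with the following property. Let $p<\alpha$ and $z\leq\beta(\alpha)$, and let $n$ be a naming of the stages in $[s,z)$ with all entries below $\alpha$. Suppose that, whenever $\xi$ and $\xi^\dagger$ are among these stages, $n(\xi^\dagger)$ is the unique $\vec y$ with
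\[
L_{\xi^{\dagger\dagger}}\models\varphi(\vec y,\xi^\dagger,p,\vec a).
\]
Then $\Next(p,n(\xi))=n(\xi^\dagger)$ for all such $\xi$.
\end{lemma}
\begin{proof}
We describe a procedure and show by induction on $\xi$ that the call $\Next(p,n(\xi))$ converges correctly. Then Lemma \ref{recursion} applies.

Given $n(\xi)$, we can list the names of the stages in $[s,\xi]$ in order. Start with $\vec0$, and apply $\Next$ until $n(\xi)$ appears. The entries are kept in separate registers, so the correct name is present at limits. Only calls for stages below $\xi$ are made, and nothing overflows. We can therefore decide whether a tuple names a stage in $[s,\xi]$, and compare two such stages.

Fix a computable well-ordering of type $s=\alpha+s$ that begins with an explicit copy of $\alpha$. Each ordinal below $\xi^{\dagger\dagger}$ has a finite normal form built with $+$ and $\omega^{(\cdot)}$ from ordinals below $s$, stages in $[s,\xi]$, and $\xi^\dagger$. We represent these constants by the fixed well-ordering, by their names, and by one extra symbol, respectively. Normal forms are then coded below $\alpha$, and we can recognize and compare them. The notations for $\vec a$ are given as parameters.

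Next we evaluate truth in $L_{\xi^{\dagger\dagger}}$, as in \cite{KS}. Every element is the value of a term $\{x\in L_\zeta:L_\zeta\models\psi(x,\vec t\,)\}$, where $\zeta$ is given by a notation and $\vec t$ consists of terms of smaller rank. Terms and ranked sentences are finite objects coded below $\alpha$. Their truth is defined by the usual well-founded recursion, whose clauses are Boolean combinations and quantifications over the terms below a given rank. Each such quantification is a search through $\alpha$. So this recursion is a procedure, and its calls converge by induction on rank.

Finally, we search through $\alpha$ for the code of the tuple $\vec y$ satisfying $\varphi$.
\end{proof}

\subsection{Naming the stages}

For the rest of this section, Definitions \ref{type} and \ref{reflecting} refer to $\beta=\beta(\alpha)$. Fix a large $s<\beta$. Let $b:\alpha\to\kappa$ be the $<_L$-least bijection and $f:\theta\to\alpha$ the $<_L$-least cofinal map. Both lie in $L_s$.

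We define \emph{descriptors} $d$ and their \emph{tracks} $E_d$, which are sets of stages that are closed in $\beta$.
\begin{itemize}
\item For $p<\alpha$, the triple $(\alpha,s,p)$ is a descriptor. Its track consists of all stages in $[s,\beta)$.
\item Let $d$ be a descriptor, $u\in E_d$, $\varphi$ a $\Sigma_1$-formula and $q\in L_u$. Then $e=(d,u,\varphi,q)$ is a descriptor. Its track starts with $u$ and is closed under suprema below $\beta$. The successor of $t$ in $E_e$ is the least $t'\in E_d$ above $t$, if any, such that $L_{t'}\models\varphi(x,q)$ for some ordinal $x\geq t$.
\end{itemize}
Because $\varphi$ is $\Sigma_1$, we have:
\begin{itemize}
\item[(T)] A successor point of $E_e$ is never a limit point of $E_d$.
\end{itemize}

For $\eta=0$ and for each level $\eta$, we now define the \emph{$\eta$-process} for $d$. It assigns names to an initial segment $D$ of $E_d$. Either it \emph{terminates} at a point $z=\max D$, or it does not terminate and $D=E_d$. The definition is by recursion on $\eta$, for all $d$ at once.

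\medskip\noindent\textbf{The $0$-process.} If $\kappa<\alpha$, list the pairs $(0,\rho)$ with $\rho\leq\kappa$. If $\kappa=\alpha$, list the pairs $(i,\rho)$ with $i<\theta$ and $\rho\leq f(i)$ lexicographically, followed by $(\theta,0)$. In both cases the list obeys the liminf rule, has length $>\kappa$, and has all entries below $\alpha$. Assign these pairs in order to the elements of $E_d$, and terminate when the last one is used.

\medskip\noindent\textbf{Walks.} Now let $\eta\geq1$, $E=E_d$ and $\Lambda=\Lambda_\eta$. The \emph{walk} to $\xi\in E$ is an increasing sequence of \emph{nodes} $u_j\in E$ with $u_j\leq\xi$. Put $u_0=\min E$, and take suprema at limits. Suppose that $u_j$ is defined. If $j=\Lambda$, stop. Otherwise we choose a \emph{task} $(\varphi_j,q_j,\eta_j)$ as follows.

Suppose that $j=\langle a,i,l_1,\dots,l_m\rangle$ with $i>0$ and $l_1,\dots,l_m<i$. Suppose also that the $a$th formula defines in $L_{u_i}$, from $d,l_1,\dots,l_m,u_{l_1},\dots,u_{l_m}$, a triple $(\varphi,q,\eta')$ with $\varphi$ a $\Sigma_1$-formula and $\eta'<\eta$. Then this triple is the task. In all other cases, the task is $(x\neq x,\emptyset,0)$.

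Let $D_j$ and $n_j$ be the domain and the names of the $\eta_j$-process for $(d,u_j,\varphi_j,q_j)$. Put
\[
t_j=\max\{t\in D_j:t\leq\xi\}.
\]
If $t_j=\xi$, stop. Otherwise, let $u_{j+1}$ be the successor of $t_j$ in $E$.

The \emph{depth} of $\xi$ is the index at which its walk stops. The $\eta$-process terminates at the least $z\in E$ of depth $\Lambda$, if there is one. Then $z=u_\Lambda$, and we put $n_\Lambda(z)=\vec0$.

Let $u=u_j$ be a node of the walk to $\xi$. The walk to $\zeta\in E$ agrees with this walk up to $u_j$ exactly if $\zeta\geq u$ and no $D_i$ with $i<j$ meets $(t_i,\zeta]$. This holds for $\zeta=u$, whose walk stops at $j$. Together with (T), we obtain:
\begin{itemize}
\item[(W)] A node $u=u_j$ determines $j$, the sequence $(u_i,t_i)_{i<j}$, and $D_j$. The points whose walks contain $u$ form an interval of $E$ starting at $u$. The first element of $E$ beyond this interval, if there is one, is not a limit point of $E$.
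\end{itemize}

\noindent\textbf{Names.} To each node $u\in D$ we attach ordinals $g(u)$ and $w(u)$. Both are $0$ at $u_0$. Along a walk we take suprema at limits and put
\[
g(u_{j+1})=\big\langle g(u_j),\,b(\langle n_j(t_j)\rangle),\,h\big\rangle+1,\qquad
w(u_{j+1})=w(u_j)+\max n_j(t_j),
\]
where $\max$ denotes the largest entry. Here $h=0$ unless $\kappa$ is regular and uncountable. In that case $h=\sup(K(u_{j+1})\cap\kappa)$, where $K(u_{j+1})$ is the set of elements definable in $L_{u_{j+1}}$ from $d$, $\eta$ and ordinals below $g(u_j)$.

Write $\eta=\alpha^*\cdot k+r$ with $k<\omega$ and $r<\alpha^*$, and put $B=\kappa^{2\cdot r}$. Names of level $\eta$ have $k+3$ entries. For $\xi\in D$ of depth $j$, pad $n_j(\xi)$ with leading zeros to a tuple $(y_0,\dots,y_{k+2})$, and put
\begin{equation}\label{name}
n(\xi)=\big(B\cdot g(u_j)+y_0,\ w(u_j)+y_1,\ \dots,\ w(u_j)+y_{k+2}\big).
\end{equation}

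The construction is local. What happens at stages $\leq\xi$ involves only descriptors in $L_{\xi+\omega}$ and truth in the $L_{\xi'}$ with $\xi'\leq\xi$. It is given by a recursion on $\eta<\alpha\cdot\omega$ whose steps are recursions of length at most $\xi+1$, and each single step is first-order in the objects obtained before. Since stages are $\varepsilon$-numbers above $\alpha$, we get:
\begin{itemize}
\item[(L)] If $\xi<\zeta$ are stages, then the construction up to $\xi$ is an element of $L_\zeta$. It is defined there from $\alpha,s,\xi$ by a formula independent of $\xi$ and $\zeta$.
\end{itemize}

\begin{lemma}\label{bounds}
The construction is well defined. We have $g(u)<\kappa$ for nodes of depth $<\Lambda$, and $y_0<B$ in (\ref{name}). All entries of $n(\xi)$ are below $\alpha$, except possibly if $\beta$ is of the first kind, $\eta=\alpha^*$ and $\xi=z$.
\end{lemma}
\begin{proof}
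We use induction on $\eta$. The exception concerns only a largest level, so all entries of the names $n_j(t_j)$ are below $\alpha$, and $g$ is defined.

The bound on $g$ follows by induction along the walk. If $\kappa$ is regular and uncountable, then $h<\kappa$, because $K(u_{j+1})$ has size $<\kappa$ in $L_\beta$. Limit depths below $\Lambda$ occur only for such $\kappa$, and there we use regularity and (L). It also follows that $g(z)\leq\kappa$.

We show simultaneously that the first entry of $n(\xi)$ is at most $\kappa^{2\cdot r+1}$. If $\eta_j=\alpha^*\cdot k+r'\geq1$ with $r'<r$, then $y_0\leq\kappa^{2\cdot r'+1}<B$. Otherwise $y_0=0$ by the padding. So the first entry is at most $B\cdot\kappa=\kappa^{2\cdot r+1}$, which is below $\alpha$ if $\kappa<\alpha$.

If $\eta<\alpha^*$, then $\kappa<\alpha$ and $\eta=r$, and inductively \emph{all} entries are at most $\kappa^{2\cdot r+1}$. Indeed, the entries of the names $n_i$ are at most $\kappa^{2\cdot r}$, and the sums in (\ref{name}) have length at most $\kappa$.

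If $\eta\geq\alpha^*$, then the depth $j$ is below $\theta$, apart from the stated exception. Each remaining entry is then a sum or a supremum of fewer than $\theta$ ordinals below $\alpha$, along a sequence in $L_\beta$. It is thus at most $\rho\cdot\theta<\alpha$ for some $\rho<\alpha$.
\end{proof}

\begin{lemma}\label{naming}
The map $n$ is a naming of $D$, and the depth also obeys the liminf rule on $D$.
\end{lemma}
\begin{proof}
We use induction on $\eta$. Clearly $n(\min E)=\vec0$.

\medskip\noindent\emph{The liminf rule.} Suppose that the walk to $\xi$ contains $u_j$ and does not stop there, and let $u$ be its last node. Then $g(u)\geq g(u_j)+1$ and $w(u)\geq w(u_j)+\max n_j(t_j)$. As $y_0<B$, we obtain
\begin{equation}\label{above}
n(\xi)\geq n(t_j)\geq n(u_j).
\end{equation}
This also holds if the walk stops at $j$.

Let $\lambda\in D$ be a limit point of $E$, of depth $j$. If $u_j<\lambda$, then $\lambda$ is a limit point of $D_j$ by (T). By (W), the walk to every $\xi\in E\cap[u_j,\lambda)$ contains $u_j$. By (\ref{above}), the inferior limit of $n$ along $E\cap\lambda$ equals that along $D_j\cap\lambda$. The latter is $n(\lambda)$, since $n_j$ is a naming and addition is continuous in its right argument. If $u_j=\lambda$, then $j$ is a limit, and (\ref{above}) shows that the inferior limit is $\sup_{i<j}n(u_i)=n(\lambda)$. The same two cases apply to the depth.

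\medskip\noindent\emph{Injectivity.} It suffices to show that $g$ is injective on nodes. For then the first entry of $n(\xi)$ determines $u_j$ and $y_0$, the other entries determine the other $y_i$, and $n_j$ is injective.

Let $y$ be the least node such that $g(x)=g(y)=:\gamma$ for some node $x<y$. Since $g$ increases strictly along walks, $x$ and $y$ both have successor depth or both have limit depth. In the first case, their preceding nodes have the same $g$-value, so they coincide by the minimality of $y$. The coded names $n_j(t_j)$ then coincide too, so $x=y$, a contradiction.

In the second case, $x$ has limit depth below $\Lambda$. So $\kappa$ is regular and uncountable, and $\gamma<\kappa$. Let $(u_j)_{j<\delta}$ be the nodes before $y$ on its walk. Put $K_j=K(u_{j+1})$ and $K=\bigcup_{j<\delta}K_j$. By the choice of $h$, we have $K\cap\kappa\subseteq\gamma$.

Every node $u<y$ is the least node with $g$-value $g(u)$. By (L), if $g(u)<\gamma$, then $u\in K_j$ for all sufficiently large $j$. This applies to each $u_{i+1}$. Hence $K_i\subseteq K_j$ for all sufficiently large $j$, and $K\cap E$ is unbounded in $y$. Let $\hat x<y$ be the least element of $K\cap E$ that is $\geq x$.

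Let $u<x$ be a node of the walk to $x$. Then $g(u)<\gamma$, so $u\in K$. We claim that the walk to $\hat x$ contains $u$. Otherwise, by (W), the interval belonging to $u$ has a largest element $x'$, and $x\leq x'<\hat x$. By (L), $x'\in K$, contradicting the choice of $\hat x$.

It follows that the last node $\hat u$ of the walk to $\hat x$ satisfies $g(\hat u)\geq\gamma$. But $g(\hat u)\in K$ by (L), and $g(\hat u)<\kappa$ because $\hat x<y$ has depth below $\Lambda$. This contradicts $K\cap\kappa\subseteq\gamma$.
\end{proof}

\begin{lemma}\label{terminal}
If $\eta\geq1$ and the $\eta$-process for $d$ terminates at $z$, then there is $H$ such that $(z,H)$ is $\eta$-reflecting and $d\in H$.
\end{lemma}
\begin{proof}
We use induction on $\eta$. Let $(u_j)_{j\leq\Lambda}$ be the walk to $z$. Let $H$ consist of all sets definable in some $L_{u_i}$, $0<i<\Lambda$, from $d$ and finitely many $l$ and $u_l$ with $l<i$. Then $H$ contains $d$ and $\alpha$, and also $l$ and $u_l$ for all $l<\Lambda$. Any finitely many elements of $H$ are definable in this way in all sufficiently large $L_{u_i}$. A $\Sigma_1$-statement about them that is true in $L_z$ holds in such an $L_{u_i}$, and its least witness lies in $H$. Thus $H\prec_{\Sigma_1}L_z$.

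Let $U=\{x<z:L_z\models\varphi(x,q)\}$ be unbounded, where $\varphi$ is $\Sigma_1$ and $q\in H$. We may assume that $q$ also codes the element prescribed in (R2). Let $\eta'\in H\cap\eta$, possibly $\eta'=0$. The triple $(\varphi,q,\eta')$ lies in $H$, so it is the task at some $u_j$ with $j<\Lambda$.

The track of $e=(d,u_j,\varphi,q)$ is unbounded in $z$, since $U$ and $E$ are. For consecutive points $t<t'$ of this track below $z$, the interval $[t,t')$ meets $U$. As $t_j<z$, the $\eta'$-process for $e$ must have terminated at $t_j$.

For $\eta'=0$, this gives $\otp(U\cap t_j)\geq\kappa$, and (R1) follows. For $\eta'\geq1$, the point $t_j$ is a limit point of $E_e$ and hence of $U$. By induction, there is an $\eta'$-reflecting pair $(t_j,K)$ with $e\in K$, and so $q\in K$. This is (R2).
\end{proof}

\begin{thm}\label{lower}
$\beta(\alpha)$ is closed.
\end{thm}
\begin{proof}
Fix a level $\eta$ and a large $s$. For $p<\alpha$, consider the $\eta$-process for $(\alpha,s,p)$, and append the depth to each name. By (L) and Lemmas \ref{bounds} and \ref{naming}, we can apply Lemma \ref{next} to the stages before termination, with one formula for all $p$.

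Let $Q(p)$ start with the tuple $\vec0$ and repeat the following pass: halt if the last entry is $\Lambda_\eta$, and otherwise replace the tuple by its image under $\Next$. The head of this loop has the least line number and is active only when a pass begins. Before termination, pass number $\iota$ begins with the name of the $\iota$th stage from $s$ on. If the process terminates, it does so at a limit of stages. The last entry is then $\Lambda_\eta<\alpha$, so $Q(p)$ halts, even if other entries overflow.

Suppose that the process does not terminate. Then $Q(p)$ makes $\beta(\alpha)$ many passes, which begin in pairwise distinct configurations. So it does not halt, and by Theorem \ref{carl}(3) it has a strong loop $(t,t')$ with $t'<\beta(\alpha)$. The configuration at the beginning of pass $t'$ has then occurred before time $t'$, and thus at the beginning of an earlier pass. This is a contradiction.

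Hence the process terminates at some $z(p)$ for every $p$. Now run $Q(p)$ for all $p<\alpha$ in turn, stopping when the counter for $p$ overflows. This computation halts at some time $T<\beta(\alpha)$. So $z(p)\leq\varepsilon_{s+T}<\beta(\alpha)$ for all $p$. By Lemma \ref{terminal}, $s'=\varepsilon_{s+T}+1$ is as required.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{upper}, \ref{lower} and \ref{carl}(2).

\section{Special Cases}

It remains to derive Theorem \ref{intro}. Unbounded $\Sigma_1$ subsets of an admissible $\lambda$ have order type $\lambda$. So an induction on $\eta$ shows that, if $\lambda>\alpha$ is $\eta$-Mahlo and $1+\eta$ is a level, then $(\lambda,L_\lambda)$ is $(1+\eta)$-reflecting. Here is a partial converse.

\begin{lemma}\label{admissible}
Let $\beta=\beta(\alpha)$, and let $(\lambda,H)$ be $\eta$-reflecting, where $\lambda<\beta$ and $H$ contains a large $s$.
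\begin{enumerate}
\item If $\kappa\subseteq H$, then $H=L_\lambda$ and $\lambda$ is admissible.
\item If $\kappa=\alpha$ and $\theta=\omega$, then $\lambda$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Some computation halts after time $\lambda$. By Lemma \ref{repeat}(2), each $\xi<\lambda$ injects into some $\alpha^k\times\omega^\omega$ by a map in $L_\lambda$. So for each $\xi\in H\cap\lambda$ above $\alpha$, there is a surjection $\kappa\to L_\xi$ in $H$. Hence every element of $L_\lambda$ is the value of a function in $H$ at some $q<\kappa$. In case (1), this gives $H=L_\lambda$.

Suppose that $\lambda$ is not admissible. Then there are a $\Sigma_1$-formula $\psi$, some $a\in H$, some $q<\kappa$ and a least $\rho\leq\kappa$ such that $\forall x<\rho\;\psi(x,a,q)$ holds in $L_\lambda$ but in no earlier level containing $a$ and $\alpha$. Clearly $\rho$ is a limit. For $q',\rho'<\kappa$, let $\xi(q',\rho')$ be the least $\xi<\lambda$, if any, such that $L_\xi$ contains $a$ and $\alpha$ and satisfies $\forall x<\rho'\;\psi(x,a,q')$. The ordinals $\xi(q,\rho')$ with $\rho'<\rho$ increase weakly and are unbounded in $\lambda$.

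In case (1), they form a $\Sigma_1(H)$ set of order type at most $\kappa$, contradicting (R1).

In case (2), let $f\in H$ map $\omega$ cofinally into $\alpha$. Choose $\delta\in H\cap\alpha$ above $q$, and above $\rho$ if $\rho<\alpha$. Let $U$ consist of all $\xi(q',\rho')$ with $q'<\delta$ and $\rho'\in\delta\cup f[\omega]$. Then $U$ is unbounded and $\Sigma_1(H)$. Each of its proper initial segments has size $<\alpha$ in $L_\lambda$. So $\otp(U)\leq\alpha$, again contradicting (R1).
\end{proof}

\begin{corollary}\label{mahlo}
We have $\beta(\alpha)\leq\mu(\alpha)$. Equality holds whenever the cardinality and the cofinality of $\alpha$ in $L_{\beta(\alpha)}$ agree, and in particular if $\alpha$ is countable in $L_{\alpha+\omega}$.
\end{corollary}
\begin{proof}
Take $\beta=\mu(\alpha)$, let $s<\beta$ be large, and let $\lambda$ be the next $\alpha$-Mahlo ordinal above $s$. Then $(\lambda,L_\lambda)$ is $\alpha^*$-reflecting, and $v(\lambda,L_\lambda)=c^*(\lambda)$. By Proposition \ref{rank}, every computation halting after $\lambda$ has an overflow at $\lambda$. Lemma \ref{count} gives $\beta(\alpha)\leq\mu(\alpha)$.

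Now take $\beta=\beta(\alpha)$ and suppose that $\kappa=\theta$. Then $\kappa$ is regular, $\alpha^*=\alpha$, and $\Lambda_\eta=\kappa$ for all levels. Let $s$ be large. By Lemma \ref{admissible}(1) and induction on $\eta$, if $(\lambda,H)$ is $(1+\eta)$-reflecting with $s\in H$ and $\lambda<\beta$, then $\lambda$ is $\eta$-Mahlo. By Theorem \ref{lower}, $\beta(\alpha)$ is a limit of $\alpha$-Mahlo ordinals, so $\beta(\alpha)\geq\mu(\alpha)$.
\end{proof}

If $\alpha$ is an index, that is, if a new real appears in $L_{\alpha+1}$, then $\alpha$ is countable in $L_{\alpha+1}$ by \cite{J}. So $\beta(\alpha)=\mu(\alpha)$ for all exponentially closed indices $\alpha>\omega$, such as $\varepsilon_0$ and $\omega_1^{\mathrm{CK}}$.

\begin{corollary}\label{cardinals}
Let $\alpha$ be a cardinal of $L$. If $\mathrm{cf}^L(\alpha)=\omega$, then $\beta(\alpha)=\alpha^{+\omega}$. Otherwise, $\beta(\alpha)<\alpha^+$.
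\end{corollary}
\begin{proof}
All constructible bounded subsets of $\alpha$ lie in $L_\alpha$, and $\alpha$ is singular in $L_{\alpha+1}$. So for every $\beta$ we have $\kappa=\alpha$ and $\theta=\mathrm{cf}^L(\alpha)$, and every stage below $\beta$ is large.

If $\theta=\omega$, the only level is $1$. Admissible ordinals above $\alpha$ yield $1$-reflecting pairs, so $\alpha^{+\omega}$ is closed. Conversely, $\beta(\alpha)$ is a limit of admissible ordinals by Theorem \ref{lower} and Lemma \ref{admissible}(2).

Let $\theta>\omega$, and suppose that $c$ halts at a time $\geq\lambda:=\alpha^+$. By Proposition \ref{rank}, the set $S$ of registers overflowing at $\lambda$ is nonempty. For $i\in S$, the map $t\mapsto m_i(t,\lambda)$ is monotone and cofinal in $\alpha$. Hence $\mathrm{cf}^L(\lambda)=\theta$. Fix a club $C\in L_{\alpha^\dagger}$ in $\alpha$ of order type $\theta$. Starting with any $t_0<\lambda$, choose in $L$ times $t_0<t_1<\dots$ below $\lambda$ such that $m(t_n,t_{n+1})=m(t_n,\lambda)$ and some element of $C$ lies between
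\[
\max_{i\in S}m_i(t_n,\lambda)\quad\text{and}\quad\min_{i\in S}m_i(t_{n+1},\lambda).
\]
Then $\tau=\sup_nt_n<\lambda$. Moreover, $c_i(\tau)\in C$ for $i\in S$, and $c_i(\tau)\leq c_i(\lambda)$ for $i\notin S$. So a set $Y\in L_{\alpha^\dagger}$ of size $<\alpha$ contains $c(\tau)$ for unboundedly many $\tau<\lambda$. This is impossible by the last paragraph of the proof of Proposition \ref{rank}. Thus $\beta(\alpha)\leq\alpha^+$, and the inequality is strict by Theorem \ref{carl}(4).
\end{proof}

\begin{corollary}\label{bounded}
For each $k$, the set of pairs $(P,\rho)$ such that $P$ has at most $k$ registers and halts on the input $\rho<\alpha$ is $\alpha$-ITRM-decidable.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, these halting times are all below some stage $\lambda<\beta(\alpha)$. So the set is definable over $L_\lambda$, and Theorem \ref{carl}(2) applies.
\end{proof}

Corollaries \ref{mahlo}, \ref{cardinals} and \ref{bounded} together are Theorem \ref{intro}.

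\section{Conclusion and Further Work}

Together with Koepke's theorem for $\alpha=\omega$ and Carl's for $L_\alpha\models\ZF$, Theorem \ref{main} determines the halting time supremum and the computable sets for all exponentially closed $\alpha$. The bounded halting problem was known to be solvable in those two cases \cite{KM,C1}. By Corollary \ref{bounded}, it is solvable for every exponentially closed $\alpha$, which answers the question raised in \cite{C1,C2}.

We have not treated ordinals without exponential closure, nor the unresetting machines. Our names use the room provided by the ordinals $\kappa^r<\alpha$, so the first question below needs a finer coding.

\begin{question}
What is $\beta(\alpha)$ when $\alpha$ is not exponentially closed?
\end{question}

\begin{question}
Can the $u$-weak ordinals of \cite{C1}, that is, those $\alpha$ for which all unresetting $\alpha$-machines that halt do so before time $\alpha$, be characterized by a variant of Definition \ref{reflecting}?
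\end{question}

\end{document}
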